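\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
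\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title[McKay quiver moduli and weighted blow-ups]{Weighted blow-ups as moduli of McKay quiver representations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset \mathrm{SL}(n,\C)$ be a finite abelian group. We prove that every crepant resolution of $\C^n/G$ obtained by star subdivisions is a connected component of a fine moduli space $\cM_\theta$ of McKay quiver representations, and that the universal family induces a derived McKay equivalence. There is no restriction on $n$ or on the dimension of the fibres. As an application, when $n-2$ of the weights of $G$ coincide, a crepant resolution exists if and only if some $\cM_\theta$ provides one. These results come from a theorem on towers of weighted blow-ups of $[\C^n/G]$ that holds for all finite subgroups of $\mathrm{GL}(n,\C)$.
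\end{abstract}

\maketitle

\section{Introduction}

This paper realizes a class of crepant resolutions of quotient singularities, in every dimension, as moduli of stable representations of the McKay quiver. The class consists of the resolutions that can be reached from the orbifold $[\C^n/G]$ by weighted blow-ups. We construct both the universal family and the stability parameter.

For finite $G\subset\mathrm{SL}(3,\C)$ and generic $\theta$, Bridgeland--King--Reid \cite{BKR} showed that $\cM_\theta$ is a crepant resolution whose universal family gives a derived equivalence with $[\C^3/G]$. Every projective crepant resolution arises in this way, by Craw--Ishii \cite{CI} for abelian groups and by Yamagishi \cite{Yam2} in general. For abelian $G$ in any dimension, Craw--Maclagan--Thomas \cite{CMT} constructed the \emph{coherent component} $Y_\theta\subseteq\cM_\theta$, which is birational to $\C^n/G$. They asked whether projective crepant resolutions are components of the spaces $\cM_\theta$ when $n\geq4$, and confirmed this for the singularity $\frac1n(1,\dots,1)$. The method of \cite{BKR} requires $\dim (Y\times_{\C^n/G}Y)\leq n+1$, and for $n\geq 4$ this fails as soon as a divisor is contracted to a point.

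Our first result answers the question for all resolutions built by star subdivisions.

\begin{theorem}\label{thm:abelian}
Let $G\subset\mathrm{SL}(n,\C)$ be a finite abelian group, and let $Y\to\C^n/G$ be a crepant resolution whose fan is obtained from the cone of $\C^n/G$ by a sequence of star subdivisions. There is a generic parameter $\theta$ such that:
\begin{enumerate}
\item $Y\cong Y_\theta$ over $\C^n/G$, and the scheme $\cM_\theta$ is smooth along $Y_\theta$. In particular $Y$ is a connected component of $\cM_\theta$.
\item The universal family induces an equivalence $D^b(Y)\cong D^b_G(\C^n)$.
\end{enumerate}
\end{theorem}

The series $\frac1r(1,\dots,1,a,b)$ has been a standard test case in higher dimension (see \cite{DHH,DLR}). For this series the McKay quiver detects exactly when a crepant resolution exists.

\begin{corollary}\label{cor:series}
Let $G\subset\mathrm{SL}(n,\C)$ be a finite diagonal group that acts on $n-2$ of the coordinates by the same character, where $n\geq4$. Then $\C^n/G$ has a crepant resolution if and only if $Y_\theta$ is a crepant resolution for some generic $\theta$.
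\end{corollary}

The second result, from which the first follows, needs neither the abelian nor the Gorenstein assumption. If the stabilizers along a closed substack of an orbifold contain a central subgroup $\mu_r$ with normal weights $\frac1r(w_1,\dots,w_c)$, one can blow up with these weights to obtain a new orbifold. The \emph{age} of the blow-up is $\frac1r\sum w_i$ (see Section~\ref{sec:blowup}). Write $\Lambda=\C[x_1,\dots,x_n]\rtimes G$ for the skew group algebra.

\begin{theorem}\label{thm:general}
Let $G\subset\mathrm{GL}(n,\C)$ be any finite group, and let $\cX$ be obtained from $[\C^n/G]$ by a sequence of weighted blow-ups of age at most one. There are a vector bundle $\cR$ of $\Lambda$-modules on $\cX$ of rank $|G|$ and a parameter $\theta$ with the following properties.
\begin{enumerate}
\item The functor $\Psi=\RR\Gamma(\cR\otimes-)\colon D^b(\cX)\to D^b_G(\C^n)$ is fully faithful. It is an equivalence if every age equals one, which is automatic for $G\subset\mathrm{SL}(n,\C)$.
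\item $\Psi$ sends every simple coherent sheaf on $\cX$ to a $\theta$-stable $\Lambda$-module.
\item For generic $\theta'$ close to $\theta$, the family $\cR$ embeds the locus $Y\subseteq\cX$ of points with trivial stabilizer as an open subscheme of $\cM_{\theta'}$. If $Y=\cX$, then the image is a connected component, and it equals $Y_{\theta'}$.
\end{enumerate}
\end{theorem}

For every abelian $G\subset\mathrm{SL}(n,\C)$, the theorem applies to the orbifold of some relative minimal model of $\C^n/G$ (Remark~\ref{rem:minimal}). Example~\ref{ex:nonabelian} gives nonabelian cases beyond the reach of \cite{BKR}.

We do not settle the question of \cite{CMT} for all projective crepant resolutions, nor the derived McKay conjecture for all finite groups. The method says nothing about resolutions that can only be reached by flops.

\medskip

The closest earlier work is that of Yamagishi \cite[\S6]{Yam1}. Building on Davis--Logvinenko--Reid \cite{DLR} and Jung \cite{Jung}, he showed that a resolution as in Theorem~\ref{thm:abelian} is the \emph{normalization} of the coherent component of a \emph{coarse} moduli space. The parameter there need not be generic, so that result gives no universal family. Transporting representations through a star subdivision by rounding down, and seeking $\theta$ as a dominant term plus a small correction, go back to K\k{e}dzierski \cite{Ked} and Jung \cite{Jung}, who found such parameters for particular families of groups in $\mathrm{GL}(3,\C)$. Ishii--Ito--Nolla de Celis \cite{IIN} use a parameter of the same shape for chains of normal subgroups. The existence of an abstract equivalence in Theorem~\ref{thm:abelian}(2) is due to Kawamata \cite{Kaw1,Kaw3}, and Section~\ref{sec:functor} is his argument for divisorial contractions, written in the language of windows \cite{BFK,HL}. For surfaces, compare Ishii \cite{Ishii}.

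Our contribution is to show that a stability parameter always exists. This rests on two observations. First, for a single blow-up, the coefficients of the polynomial
\[
(q-1)\,[w_1]\cdots[w_c]\,[\ell],\qquad [m]:=1+q+\dots+q^{m-1},
\]
with $\ell$ chosen to make the degree $r-1$, stabilize the modules attached to all points of the exceptional divisor at once, orbifold points included. Second, this local parameter is an Euler pairing with a class in $K$-theory. The derived embedding obtained at the previous stage therefore turns it into a parameter for $G$.

Section~\ref{sec:moduli} recalls the moduli spaces and gives a criterion for recognizing a component. Section~\ref{sec:blowup} defines the blow-ups, and Section~\ref{sec:functor} constructs the bundle $\cR$. The parameter is found in Section~\ref{sec:theta}, and Theorem~\ref{thm:general} is proved in Section~\ref{sec:proof}. Section~\ref{sec:toric} deduces Theorem~\ref{thm:abelian} and Corollary~\ref{cor:series} and makes the abelian case algorithmic.

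\medskip
\noindent\textbf{Conventions.} We work over $\C$, and points are closed. An \emph{orbifold} is a smooth, connected, separated Deligne--Mumford stack of finite type with trivial generic stabilizer. A \emph{simple sheaf} is a simple object in the category of coherent sheaves, so it consists of a point $x$ and an irreducible representation of its stabilizer $H_x$. We write $D(\cX)$ for the unbounded quasicoherent derived category and $D^b(\cX)$ for the bounded coherent one.

\section{Moduli spaces of stable representations}\label{sec:moduli}

Let $G\subset\mathrm{GL}(n,\C)$ be finite, with representation ring $R(G)$. Modules over $\Lambda$ are the same as $G$-equivariant quasicoherent sheaves on $\C^n$, or representations of the McKay quiver satisfying the commutation relations. A \emph{$G$-constellation} is a $\Lambda$-module isomorphic to $\C G$ as a representation of $G$.

We will need King's notion of stability \cite{King} in several categories.

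\begin{definition}
Let $\theta$ be an additive $\Q$-valued function on an abelian category whose objects have finite length. An object $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\geq0$ for all $M'\subseteq M$. It is \emph{$\theta$-stable} if in addition $M\neq0$ and the inequality is strict for $0\neq M'\neq M$.
\end{definition}

The semistable objects form an abelian subcategory that is closed under extensions, and its simple objects are the stable ones.

Any linear map $\theta\colon R(G)\to\Q$ is an additive function on finite-dimensional $\Lambda$-modules. We call it a \emph{parameter} if $\theta(\C G)=0$, and \emph{generic} if every $\theta$-semistable $G$-constellation is stable. A parameter that vanishes on no proper nonzero subrepresentation of $\C G$ is generic, so generic parameters are dense.

For generic $\theta$ there is a quasiprojective fine moduli scheme $\cM_\theta$ of $\theta$-stable $G$-constellations \cite{King,CI}. Its tangent space at $M$ is $\Ext^1_\Lambda(M,M)$. Invariant polynomials act on the universal family by scalars, which gives a morphism $\cM_\theta\to\C^n/G$. The coherent component $Y_\theta$ is the closure of the locus of free orbits. For abelian $G$ these are the spaces of \cite{CMT}, up to the convention for the direction of the arrows.

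\begin{lemma}\label{lem:sub}
Let $\psi$ be an exact, fully faithful functor between abelian categories whose objects have finite length. Suppose that $\psi$ sends simple objects to $\theta$-stable objects. Then every $\psi(F)$ is $\theta$-semistable, and every $M'\subseteq\psi(F)$ with $\theta(M')=0$ equals $\psi(F')$ for some $F'\subseteq F$.
\end{lemma}

\begin{proof}
The object $\psi(F)$ is an iterated extension of stable objects $\psi(S)$, so it is semistable. Hence so is $M'$. If $M'\neq0$ it contains a stable subobject, which by the Jordan--H\"older theorem is isomorphic to $\psi(S)$ for a simple object $S$. The inclusion $\psi(S)\to\psi(F)$ comes from a nonzero, hence injective, map $S\to F$. Now apply induction on length to $M'/\psi(S)\subseteq\psi(F/S)$.
\end{proof}

\begin{lemma}\label{lem:recognize}
Let $\theta$ be generic and let $\cR$ be a flat family of $\theta$-stable $G$-constellations on a smooth variety $Y$. Suppose that the maps
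\[
\Ext^i_Y(\cO_y,\cO_{y'})\longrightarrow\Ext^i_\Lambda(\cR_y,\cR_{y'})
\]
are bijective for $i=0,1$ and all $y,y'\in Y$. Then the classifying morphism $f\colon Y\to\cM_\theta$ is an open immersion. If $Y$ is proper over $\C^n/G$, its image is a connected component.
\end{lemma}

\begin{proof}
The case $i=0$ shows that $f$ is injective, and the case $i=1$ shows that it is bijective on tangent spaces. Thus $\widehat\cO_{\cM_\theta,f(y)}\to\widehat\cO_{Y,y}$ is a surjection onto a regular local ring of the same embedding dimension, so it is an isomorphism. Hence $f$ is \'etale and injective, so it is an open immersion. If $Y$ is proper over $\C^n/G$, then $f$ is proper and its image is also closed.
\end{proof}

\section{Weighted blow-ups of orbifolds}\label{sec:blowup}

Let $\cX$ be an orbifold of dimension $n$ with coarse moduli space $p\colon\cX\to X$.

\begin{definition}
A \emph{centre} on $\cX$ is a smooth connected closed substack $\cC$ of codimension $c\geq1$, together with an embedding of the constant group $\mu_r$ in the inertia group of $\cC$, such that $\mu_r$ has no nonzero invariants in the conormal bundle. Let $w_1,\dots,w_c\in\{1,\dots,r-1\}$ be the weights of $\mu_r$ on the conormal bundle and put $w=\sum w_i$. The \emph{age} of the centre is $w/r$.
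\end{definition}

The embedding is compatible with isomorphisms between objects of $\cC$, so $\mu_r$ is central in the stabilizer of every point of $\cC$.

Fix $x\in\cC$, put $H=H_x$, and let $W$ be the tangent space at $x$. By the local structure of Deligne--Mumford stacks \cite[Lemma 2.2.3]{AV} and Luna's slice theorem \cite{Luna}, the stack $\cX$ is isomorphic over an \'etale neighbourhood of $p(x)$ to a quotient $[U/H]$ with $U=\Spec B$, such that:
\begin{itemize}
\item $\cC$ corresponds to the fixed locus $U^{\mu_r}$, and $x$ has a single preimage $u\in U$;
\item there is an equivariant map $(U,u)\to (W,0)$ that is the base change of an \'etale map $U/H\to W/H$.
\end{itemize}
We call this a \emph{chart} at $x$. Write $\C[W]=\C[x_1,\dots,x_c,y_1,\dots,y_{n-c}]$, where $\mu_r$ has weight $w_i$ on $x_i$ and fixes each $y_j$. For $k\in\Z$, let $B_k\subseteq B$ be the subspace of weight $k$ modulo $r$. We use the same notation for any representation of $\mu_r$.

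Let $\wt B\subseteq B[s^{\pm1}]$ be the subalgebra generated by
\[
t:=s^{-r}\qquad\text{and}\qquad B_js^j\quad(0\leq j<r),
\]
graded by $\deg s=1$. It contains the elements $X_i:=x_is^{w_i}$.

\begin{lemma}\label{lem:rees}
We have $\wt B=B_0\otimes_{\C[W]_0}\C[y,X_1,\dots,X_c,t]$, and $B_0$ is \'etale over $\C[W]_0$. For every integer $k<r$, the degree $k$ part of $\wt B$ is $B_ks^k$.
\end{lemma}

\begin{proof}
The definition of a chart gives $B=B_0\otimes_{\C[W]_0}\C[W]$ with $B_0$ \'etale over $\C[W]_0$. So for $0\leq j<r$ the $B_0$-module $B_j$ is generated by the monomials $x^a$ with $\sum a_iw_i=j+re$ for some $e\geq0$. Since $x^as^j=X^at^e$, the first claim follows by flatness. The second follows on multiplying the spaces $B_js^j$ by powers of $t$.
\end{proof}

The group $H\times\C^*$ acts on the smooth scheme $\wt U=\Spec\wt B$ through its quotient $\wt H$ by the antidiagonal copy of $\mu_r$. The open set $\{t\neq0\}$ is $(U\times\C^*)/\mu_r$, so its quotient stack by $\wt H$ is $[U/H]$. Put
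\[
U^+=\wt U\smallsetminus\{X_1=\dots=X_c=0\}.
\]
Then $[U^+/\wt H]$ is a smooth separated Deligne--Mumford stack with coarse space $(\Proj\wt B_{\geq0})/H$. The complement of the divisor $\{t=0\}$ in it is $[(U\smallsetminus U^{\mu_r})/H]$.

Vector bundles can be carried along. For a finitely generated projective $H$-equivariant $B$-module $E$, let $\wt E\subseteq E[s^{\pm1}]$ be the $\wt B$-submodule generated by the spaces $E_js^j$ with $0\leq j<r$. If $\rho$ is a representation of $H$, then Lemma~\ref{lem:rees} gives
\begin{equation}\label{eq:transform}
\wt{B\otimes\rho}=\bigoplus_{j=0}^{r-1}\wt B\otimes\rho_js^j .
\end{equation}
The functor $E\mapsto\wt E$ is additive, and every $E$ is a summand of some $B\otimes\rho$. Hence $\wt E$ is an $\wt H$-equivariant vector bundle. It restricts to $E$ on $\{t\neq0\}$.

These constructions use only the gradings by $\mu_r$. They commute with \'etale base change on $U/H$, and they are unchanged when $U$ is induced from a subgroup of $H$ containing $\mu_r$. Hence, \'etale locally on $X$, they do not depend on the chart. The comparison isomorphisms are the identity on a dense open set, so they are unique up to unique $2$-isomorphism (see \cite[Appendix A]{FMN}). The local constructions therefore glue to each other and to $\cX\smallsetminus\cC$.

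\begin{definition}
The resulting orbifold $p'\colon\cX'\to X$ is the \emph{weighted blow-up} of $\cX$ along $\cC$. Its \emph{exceptional divisor} $\cE$ is given by $t=0$. The bundle $E'$ on $\cX'$ obtained from a vector bundle $E$ on $\cX$ is the \emph{transform} of $E$.
\end{definition}

The coarse space of $\cX'$ is projective over $X$, since $-\cE$ is relatively ample. Substituting $x_i=X_it^{w_i/r}$ in a volume form shows that it acquires order $w/r-1$ along $\cE$. So a blow-up of age one is crepant. If $\cX$ has trivial canonical bundle then all ages are integers, and a blow-up of age one again has trivial canonical bundle.

\begin{example}\label{ex:running}
Let $G$ be of type $\frac1{11}(1,1,3,6)$. Blowing up the origin with these weights gives the total space of $\cO(-11)$ over $\mathbb P(1,1,3,6)$. Its orbifold locus is a curve of transversal type $\frac13(1,1,1)$ containing one point of type $\frac16(1,1,3,1)$. Blow up this point and then the curve. All three ages equal one, and the result is a crepant resolution with three compact exceptional divisors.
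\end{example}

\begin{example}\label{ex:nonabelian}
Let $\Gamma\subset\mathrm{SL}(2,\C)$ be a finite nonabelian group acting on the first two coordinates of $\C^4$, and let $G=\Gamma\times\mu_4$, with $\mu_4$ acting by scalars. Blowing up the origin along $\mu_4$ gives the quotient by $\Gamma$ of the total space of $\cO_{\mathbb P^3}(-4)$. Its orbifold locus consists of two disjoint surfaces.

The first has transversal type $\C^2/\Gamma$. It is removed by blowing up along $\{\pm1\}$ and then along the cyclic stabilizers that remain. The second has transversal type $\frac12(1,1)$, with special points of type $\frac1{2k}(1,1,2,-4)$. A blow-up of age one replaces $k$ by $k-2$ when $k\geq3$, and by $1$ when $k=2$, and creates only the type $\frac12(1,1)$ elsewhere. So the process ends with a crepant resolution.
\end{example}

\section{The tautological bundle}\label{sec:functor}

Keep the notation of Section~\ref{sec:blowup}, and assume from now on that $w\leq r$. For a quasicoherent sheaf $F$ on $[U^+/\wt H]$, put
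\begin{equation}\label{eq:psi}
\psi(F)=\bigoplus_{j=0}^{r-1}\Gamma(U^+,F)_j,
\end{equation}
where the subscript is the degree for $\C^*$. This is an $H$-equivariant $B$-module: an element $f\in B_{j'-j}$ maps the $j$th summand to the $j'$th by multiplication with $fs^{j'-j}\in\wt B$. In particular, $x_i$ acts on the $j$th summand as $X_i$ if $j+w_i<r$, and as $tX_i$ otherwise. Restriction to the generators of $\wt E$ gives a natural map
\begin{equation}\label{eq:adjunction}
\Hom(E',F)\longrightarrow\Hom(E,\psi(F)).
\end{equation}
It is an isomorphism for $E=B\otimes\rho$ by \eqref{eq:transform}, and hence for every vector bundle $E$.

Call a vector bundle $T$ on $\cX$ \emph{generating} if each fibre $T_x$ contains every irreducible representation of $H_x$.

\begin{proposition}\label{prop:step}
Suppose that $\cX$ has a generating bundle $T$. There is a fully faithful functor $\Psi'\colon D(\cX')\to D(\cX)$ that is the identity away from $\cC$ and is the right derived functor of $\psi$ in each chart. Its left adjoint sends each vector bundle to its transform. If $w=r$, then $\Psi'$ is an equivalence.
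\end{proposition}

\begin{proof}
Put $\cA=p_*\sHom(T,T)$. Locally over $X$ the bundle $T$ is a projective generator, so $p_*\sHom(T,-)$ identifies quasicoherent sheaves on $\cX$ with quasicoherent right $\cA$-modules. Since the transform is functorial, $\cA$ acts on $T'$. Define the adjoint pair
\[
\Phi'=p'^{-1}(-)\otimes^{\mathbf L}_{p'^{-1}\cA}T',\qquad
\Psi'=\RR p'_*\sHom(T',-).
\]
Both functors commute with direct sums and with \'etale base change on $X$. Every vector bundle $E$ is, locally over $X$, a summand of a sum of copies of $T$, so the natural map $\Phi'(E)\to E'$ is an isomorphism. The local description of $\Psi'$ follows from \eqref{eq:adjunction}.

It remains to examine the unit and counit in a chart. For $k\in\Z$ and a representation $\rho$ of $H$ on which $\mu_r$ has weight $k$, let $P_k(\rho)$ be the restriction of $\wt B\otimes\rho s^k$ to $U^+$. If $0\leq k<r$, then $P_k(\rho)=\Phi'(B\otimes\rho)$.

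Since $\deg X_i=w_i$ and $\deg t<0$, the local cohomology of $\wt B$ along $(X_1,\dots,X_c)$ lies in degrees at most $-w$. With Lemma~\ref{lem:rees}, this gives
\[
\RR\Gamma(U^+,\cO)_m=B_ms^m\qquad\text{for }-w<m<r.
\]
So for $0\leq k<w$ we have $\Psi'(P_k(\rho))=\bigoplus_{j=0}^{r-1}B_{j-k}\otimes\rho=B\otimes\rho$. Thus the unit is an isomorphism on $B\otimes\rho$, and the counit is an isomorphism on $P_k(\rho)$, for these $k$.

The bundles $P_k(\rho)$ with $k\in\Z$ generate $D([U^+/\wt H])$, because $U^+$ is quasi-affine and $\wt H$ is linearly reductive. The Koszul complex of $X_1,\dots,X_c$ is $\wt H$-equivariant and exact on $U^+$. Its end terms are line bundles generated in degrees $0$ and $w$, and its other terms are generated in degrees strictly between. Tensoring it with the bundles $P_k(\rho)$ shows that those with $0\leq k<w$ already generate. Hence the counit is an isomorphism on all objects, and $\Psi'$ is fully faithful. If $w=r$, the unit is an isomorphism on every $B\otimes\rho$, so $\Psi'$ is an equivalence.
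\end{proof}

Now let $\cX_0=[\C^n/G],\cX_1,\dots,\cX_m$ be a sequence of weighted blow-ups of age at most one. Each $\cX_i$ is proper over $\C^n/G$. Let $T_0$ be the vector bundle on $\cX_0$ given by the left module $\Lambda$, and let $T_{i+1}$ be the transform of $T_i$. Right multiplication on $T_0$ induces a right action of $\Lambda$ on every $T_i$. The \emph{tautological bundle} $\cR_i=T_i^\vee$ is then a bundle of left $\Lambda$-modules of rank $|G|$. Set
\[
\Psi_i=\RR\Hom(T_i,-)=\RR\Gamma(\cR_i\otimes-)\colon D(\cX_i)\longrightarrow D(\Lambda).
\]
This functor preserves bounded coherent complexes. It is exact on sheaves of finite length and sends them to finite-dimensional modules.

\begin{corollary}\label{cor:ff}
Each $\Psi_i$ is fully faithful, and each $T_i$ is generating. We have $\Psi_{i+1}=\Psi_i\circ\Psi'$, where $\Psi'$ is the functor of Proposition~\ref{prop:step}. If all ages equal one, then $\Psi_i$ is an equivalence.
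\end{corollary}

\begin{proof}
The functor $\Psi_0$ is an equivalence. If $\Psi_i$ is fully faithful, then it kills no simple sheaf, so $T_i$ is generating and Proposition~\ref{prop:step} applies. Adjunction gives $\Psi_{i+1}=\Psi_i\circ\Psi'$, and the claims follow by induction.
\end{proof}

An equivalence preserves compact objects, so in the last case $\Psi_i$ restricts to an equivalence $D^b(\cX_i)\cong D^b_G(\C^n)$.

\section{Construction of the stability parameter}\label{sec:theta}

We first find a parameter for one blow-up, and then show that it is induced by a parameter for $G$.

Put $\ell=r-w+c-1$. This is positive: for $c\geq2$ use $w\leq r$, and for $c=1$ use $w<r$. With $[m]=1+q+\dots+q^{m-1}$, define
\begin{equation}\label{eq:vartheta}
\vartheta(q)=(q-1)\,[w_1]\cdots[w_c]\,[\ell]=\sum_{k=0}^{r-1}\vartheta_kq^k.
\end{equation}
The degree is $1+(w-c)+(\ell-1)=r-1$, as indicated. Call a subset $A\subseteq\{0,\dots,r-1\}$ \emph{$i$-closed} if $k\in A$ and $k+w_i<r$ imply $k+w_i\in A$.

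\begin{lemma}\label{lem:positive}
If $A$ is $i$-closed, then $\sum_{k\in A}\vartheta_k\geq0$. Equality holds if and only if the complement of $A$ is also $i$-closed.
\end{lemma}

\begin{proof}
Write $\vartheta(q)=(q^{w_i}-1)\beta(q)$ with $\beta=[\ell]\prod_{j\neq i}[w_j]$. The coefficient $\beta_k$ is positive for $0\leq k<r-w_i$ and zero otherwise. Since $\vartheta_k=\beta_{k-w_i}-\beta_k$ and $A$ is $i$-closed,
\[
\sum_{k\in A}\vartheta_k=\sum_{\substack{0\leq k<r-w_i\\ k\notin A,\ k+w_i\in A}}\beta_k.
\]
The right side is nonnegative, and it is zero exactly when it has no terms.
\end{proof}

For a finite-dimensional representation $F$ of $\mu_r$, put $\vartheta(F)=\sum_k\vartheta_k\dim F_k$. Define an additive function $\eta$ on finite length sheaves on $\cX$ by prescribing its value on the simple sheaf $S$ given by a point $x$ and a representation $\sigma$ of $H_x$:
\[
\eta(S)=\begin{cases}\vartheta(\sigma|_{\mu_r})/|H_x|&\text{if }x\in\cC,\\ 0&\text{otherwise.}\end{cases}
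\]

\begin{proposition}\label{prop:local}
In the situation of Proposition~\ref{prop:step}, the functor $\Psi'$ sends every simple sheaf $S'$ on $\cX'$ to an $\eta$-stable sheaf of finite length on $\cX$.
\end{proposition}

\begin{proof}
If $S'$ is not supported on $\cE$, then $\Psi'(S')$ is a simple sheaf away from $\cC$ and there is nothing to prove. Otherwise $S'$ lies over a point $x\in\cC$, and we work in a chart at $x$. The reduced fibre of $U^+$ over $x$ is the space $\C^c\smallsetminus\{0\}$ with coordinates $X_i$, on which $t=0$. The sheaf $S'$ is an equivariant vector bundle on one $\wt H$-orbit in this fibre. The orbit is a finite disjoint union of $\C^*$-orbits, so it is affine and $\Psi'(S')=\psi(S')$.

First take a simple $\C^*$-equivariant sheaf $L$ on the $\C^*$-orbit of a point $a\in\C^c\smallsetminus\{0\}$. Put $I=\{i:a_i\neq0\}$ and $d=\gcd\{w_i:i\in I\}$. Then $\Gamma(L)=z^j\C[z^{\pm d}]$ for some $j$, where $\deg z=1$ and $X_i$ acts as $a_iz^{w_i}$. By \eqref{eq:psi}, the module $\psi(L)$ has basis
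\[
z^k\qquad(0\leq k<r,\ k\equiv j\bmod d).
\]
The element $x_i$ sends $z^k$ to $a_iz^{k+w_i}$ if $k+w_i<r$, and to zero otherwise. Since $d<r$, the module $\psi(L)$ is nonzero and its elements generate $L$.

A $\mu_r$-equivariant submodule of $\psi(L)$ is spanned by the $z^k$ with $k$ in a set $A$ that is $i$-closed for every $i\in I$. By Lemma~\ref{lem:positive}, $\vartheta$ vanishes on $\psi(L)$ and is nonnegative on the submodule. If it is zero on the submodule, then the complement of $A$ is $i$-closed for every $i\in I$, so the submodule is a direct summand. But $\psi(L)$ is indecomposable, by Proposition~\ref{prop:step} applied to $[U/\mu_r]$. Hence $\psi(L)$ is a $\vartheta$-stable $\mu_r$-equivariant module.

Now let $F\subseteq\psi(S')$ be an $H$-equivariant submodule. Apply Lemma~\ref{lem:sub} to $\psi$ on $\C^*$-equivariant sheaves of finite length over $x$. It shows that $\vartheta(\psi(S'))=0$ and $\vartheta(F)\geq0$. If $\vartheta(F)=0$, it also gives $F=\psi(S'')$ for a $\C^*$-equivariant subsheaf $S''\subseteq S'$. Then $S''$ is generated by $F$, so it is $\wt H$-invariant. As $S'$ is simple, $F$ is zero or all of $\psi(S')$. Finally, $\eta=\vartheta/|H|$ on sheaves supported at $x$.
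\end{proof}

The next result allows the construction to be iterated.

\begin{proposition}\label{prop:extend}
Let $\cX=\cX_i$ be a member of a sequence as in Section~\ref{sec:functor}, and let $\cC$ be a centre on $\cX$ of age at most one. There is a linear map $\bar\eta\colon R(G)\to\Q$ such that $\bar\eta(\Psi_i(F))=\eta(F)$ for every sheaf $F$ of finite length on $\cX$.
\end{proposition}

\begin{proof}
We first find a class $P\in K_0(\cX)\otimes\C$ with $\eta=\chi(P,-)$, where $\chi$ is the Euler form, extended linearly.

Decompose $T_i|_\cC=\bigoplus_{j=0}^{r-1}Q_j$ by the weights of $\mu_r$. For $x\in\cC$ and $h\in H_x$, consider the vector of traces $(\tr(h\mid Q_{j,x}))_j\in\C^r$. It takes finitely many values, since the stabilizers have bounded order. For $\zeta\in\mu_r$, it equals $(\zeta^j\rk Q_j)_j$ if and only if $h$ acts on each $Q_{j,x}$ as the scalar $\zeta^j$. Since $T_i$ is generating, $H_x$ acts faithfully on its fibre, so this happens if and only if $h=\zeta$. By interpolation, there is a polynomial $Q$ in the classes $[Q_j]$, with complex coefficients, such that for all $x\in\cC$
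\[
\tr(h\mid Q_x)=
\begin{cases}
-\dfrac{[\ell](\zeta)}{r(1-\zeta)^{c-1}}&\text{if }h=\zeta\in\mu_r\smallsetminus\{1\},\\[2ex]
\ 0&\text{otherwise.}
\end{cases}
\]
Let $P$ be the pushforward of $Q$ to $\cX$. By the Koszul resolution, the character of the derived fibre of $P$ at $x\in\cC$ is the character of $Q_x$ times $\det(1-h)$ on the conormal space. By \eqref{eq:vartheta}, it equals $\vartheta(\zeta)/r$ at $h=\zeta\in\mu_r$ and vanishes elsewhere. So for the simple sheaf $S$ given by $(x,\sigma)$,
\[
\chi(P,S)=\frac1{|H_x|}\sum_{\zeta\in\mu_r}\frac{\vartheta(\zeta^{-1})}{r}\tr(\zeta\mid\sigma)=\eta(S).
\]
Both sides vanish for $x\notin\cC$, so $\eta=\chi(P,-)$.

Since $\Psi_i$ is fully faithful, $\eta(F)=\chi(\Psi_i(P),\Psi_i(F))$. The equivariant Grothendieck group of $\C^n$ is spanned by the bundles $\cO\otimes\rho$, for representations $\rho$ of $G$ \cite{Thomason}. For a finite-dimensional $\Lambda$-module $M$ we have $\chi(\cO\otimes\rho,M)=\dim\Hom_G(\rho,M)$. Hence $\eta(F)$ is the value at $[\Psi_i(F)]$ of a linear map $R(G)\to\C$. As $\eta$ takes rational values, composing with any $\Q$-linear projection $\C\to\Q$ gives $\bar\eta$.
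\end{proof}

\section{Identification of the coherent component}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cX_0,\dots,\cX_m=\cX$ be the sequence of blow-ups, and put $\cR=\cR_m$. Statement (1) is Corollary~\ref{cor:ff}. For $G\subset\mathrm{SL}(n,\C)$ all ages equal one, by the remarks before Example~\ref{ex:running}.

For (2), we construct linear maps $\theta_i\colon R(G)\to\Q$ such that $\Psi_i$ sends simple sheaves to $\theta_i$-stable modules. Take $\theta_0=0$, for which the stable modules are the simple ones. Given $\theta_i$, let $\eta$ and $\bar\eta$ be the functions attached to the centre of the next blow-up, and set
\[
\theta_{i+1}=\theta_i+\varepsilon\bar\eta .
\]
To choose $\varepsilon$, note that the modules $\Psi_{i+1}(S')$, for $S'$ simple on $\cX_{i+1}$, have bounded dimension. Their submodules therefore have only finitely many classes in $R(G)$. Take a rational $\varepsilon>0$ so small that $\theta_{i+1}$ is positive on each of these classes on which $\theta_i$ is positive.

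Let $S'$ be simple on $\cX_{i+1}$. Put $F=\Psi'(S')$ and $M=\Psi_{i+1}(S')=\Psi_i(F)$. By Lemma~\ref{lem:sub}, the module $M$ is $\theta_i$-semistable. By Propositions~\ref{prop:local} and \ref{prop:extend}, we have $\bar\eta(M)=\eta(F)=0$. So $\theta_{i+1}(M)=0$.

Let $M'\subset M$ be a proper nonzero submodule. If $\theta_i(M')>0$, then $\theta_{i+1}(M')>0$ by the choice of $\varepsilon$. If $\theta_i(M')=0$, then Lemma~\ref{lem:sub} gives $M'=\Psi_i(F')$ for a proper nonzero subsheaf $F'\subset F$. In that case $\theta_{i+1}(M')=\varepsilon\eta(F')>0$, because $F$ is $\eta$-stable. Thus $M$ is $\theta_{i+1}$-stable, and (2) holds with $\theta=\theta_m$.

For (3), observe that $\Psi(\cO_y)=\cR_y$ for $y\in Y$. For general $y$ this is the coordinate ring of a free orbit. Since $Y$ is connected, $\cR|_Y$ is a flat family of $G$-constellations. Its members are $\theta$-stable by (2), and in particular $\theta(\C G)=0$. Their stability amounts to finitely many strict inequalities on the parameter, so it persists for generic $\theta'$ near $\theta$.

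By (1), Lemma~\ref{lem:recognize} applies, so $Y\to\cM_{\theta'}$ is an open immersion. If $Y=\cX$, then $Y$ is proper over $\C^n/G$ and the image is a connected component. It is irreducible and its general point is a free orbit, so it equals $Y_{\theta'}$.
\end{proof}

\begin{example}
Return to $\frac1{11}(1,1,3,6)$, and index the character of $x_1^k$ by $k=0,\dots,10$. The first blow-up has $\vartheta=(q^6-1)[3]^2$, with coefficient vector
\[
\alpha_1=(-1,-2,-3,-2,-1,0,1,2,3,2,1).
\]
The simple sheaves at the point of type $\frac16(1,1,3,1)$ give the modules supported on $\{0,6\}$, $\{1,7\},\dots,\{4,10\}$ and $\{5\}$. The second blow-up has $\vartheta=(q^3-1)[3]$, and its coefficients are the values on these six modules of
\[
\alpha_2=(-1,-1,-1,1,1,1,0,0,0,0,0).
\]
Along the last centre the simple sheaves give the three residue classes modulo $3$, and $\vartheta=q^2-1$. So we may take $\alpha_3=(-1,0,1,0,\dots,0)$. The resolution of Example~\ref{ex:running} is $Y_\theta$ for any generic $\theta$ close to $\alpha_1+\varepsilon\alpha_2+\varepsilon^2\alpha_3$, where $\varepsilon>0$ is small.
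\end{example}

\section{Abelian groups and effective computation}\label{sec:toric}

Let $G\subset\mathrm{SL}(n,\C)$ be finite and diagonal. Let $N\supseteq\Z^n$ be the lattice of vectors $v\in\Q^n$ with $\exp(2\pi\sqrt{-1}\,v)\in G$. Then $\C^n/G$ is the toric variety of the positive orthant with respect to $N$. The \emph{age} of $v\in N$ is the integer $\sum v_i$. We call $v$ \emph{junior} if it has age one and lies in the orthant, so the basis vectors $e_i$ are junior. Crepant resolutions are toric \cite[\S3]{Yam1}, and they correspond to the subdivisions of the orthant into cones generated by bases of $N$ consisting of junior points.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $\Sigma$ be one of the fans in the given sequence. It is simplicial with junior ray generators, and it defines a toric orbifold $\cX_\Sigma$ \cite{BCS}. The first of these orbifolds is $[\C^n/G]$.

The next ray is generated by a junior point $v=\sum_{i=1}^c\lambda_iv_i$ in the relative interior of a cone $\tau=\langle v_1,\dots,v_c\rangle$ of $\Sigma$. Here $0<\lambda_i<1$ and $\sum\lambda_i=1$. Let $r$ be the order of $v$ modulo $\sum\Z v_i$. Then $v$ generates a subgroup $\mu_r$ of the stabilizers along the orbit closure of $\tau$, with conormal weights $w_i=r\lambda_i$. This is a centre of age one.

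Consider the chart of a maximal cone $\sigma\supseteq\tau$. There $\wt U=\C^{n+1}$, and the equations $x_i=X_it^{\lambda_i}$ show that $\wt H$ is the kernel of the map $(\C^*)^{n+1}\to N\otimes\C^*$ defined by $v$ and the generators of $\sigma$. So $[U^+/\wt H]$ is the Cox presentation of the star subdivision of $\sigma$ at $v$. Hence each star subdivision is a weighted blow-up of age one. The last orbifold is the variety $Y$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{remark}\label{rem:minimal}
For any $G$ as above, subdividing at all junior points, in any order, gives a relative minimal model of $\C^n/G$. Theorem~\ref{thm:general} applies to its orbifold. In particular, the smooth locus of this model is an open subscheme of some $\cM_\theta$.
\end{remark}

The universal family can be written down directly from the order of the subdivisions. Let $\rho(\alpha)$ denote the character of the Laurent monomial $x^\alpha$. The McKay quiver has an arrow labelled $i$ from $\rho(\alpha)$ to $\rho(\alpha+e_i)$.

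\begin{algorithm}
To compute the moduli description of $Y$.
\end{algorithm}

\noindent\textbf{Input:} A sequence of star subdivisions that produces a crepant resolution $Y$.
\begin{enumerate}
\item For $\alpha\in\Z^n$, set $b_\alpha(e_i)=\alpha_i$. On inserting $v=\sum\lambda_iv_i$, set $b_\alpha(v)=\lfloor\sum\lambda_ib_\alpha(v_i)\rfloor$.
\item For each maximal cone $\sigma$ of $Y$, let $\Gamma_\sigma$ be the set of arrows $\rho(\alpha)\to\rho(\alpha+e_i)$ such that $b_\alpha(v)=b_{\alpha+e_i}(v)$ for all generators $v$ of $\sigma$.
\item By linear programming, find $\theta$ that, for every $\sigma$, is a combination with strictly positive coefficients of the vectors $\mathbf e_{\mathrm{head}(a)}-\mathbf e_{\mathrm{tail}(a)}$ for $a\in\Gamma_\sigma$. Perturb it slightly to make it generic.
\end{enumerate}
\noindent\textbf{Output:} A parameter with $Y_\theta\cong Y$, and the tautological line bundles $\cR_{\rho(\alpha)}=\cO(\sum_v b_\alpha(v)D_v)$, where $D_v$ is the toric divisor of $v$.

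\begin{proof}[Proof of correctness]
Suppose that a line bundle has local generator $\prod x_i^{b_i}$. By \eqref{eq:transform}, its transform has local generator $t^{\lfloor\sum\lambda_ib_i\rfloor}\prod X_i^{b_i}$. Dualizing gives the formula for $\cR_{\rho(\alpha)}$. The coordinate $x_i$ acts by the inclusion $\cO(\sum b_\alpha(v)D_v)\subseteq\cO(\sum b_{\alpha+e_i}(v)D_v)$. So $\Gamma_\sigma$ is the set of nonzero arrows at the fixed point of $\sigma$, and these arrows are nonzero on the whole chart of $\sigma$.

The constellation at the fixed point is indecomposable, so $\Gamma_\sigma$ connects all the vertices. The cone spanned by the vectors in Step~(3) is dual to the cone of functions that do not decrease along $\Gamma_\sigma$. The latter cone is generated by the constants and the indicator functions of submodules. Hence the condition in Step~(3) says exactly that the constellations at the fixed points are $\theta$-stable, and it can be met by Theorem~\ref{thm:general}(2). Every fibre of $\cR$ is then stable, since making more arrows nonzero only removes submodules. Lemma~\ref{lem:recognize} finishes the proof.
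\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Assume that a crepant resolution exists. By Theorem~\ref{thm:abelian}, it suffices to construct one by star subdivisions.

Let $G$ act on the first $m=n-2\geq2$ coordinates by the same character. Put
\[
N_0=\{v\in N:v_1=\dots=v_m\},\qquad F=e_1+\dots+e_m,\qquad f=F/m.
\]
The lattice $N_0$ has rank three, and $N$ is the direct sum of $N_0$ and the span of any $m-1$ of the vectors $e_1,\dots,e_m$. The set $J$ of junior points other than $e_1,\dots,e_m$ lies in $N_0$, in the triangle $\Pi$ with vertices $f,e_{n-1},e_n$.

A triangulation of $\Pi$ with vertices in $J\cup\{f\}$ defines a fan as follows. A triangle $(f,a,a')$ gives the cone $\langle e_1,\dots,e_m,a,a'\rangle$. Any other triangle gives $m$ cones, each generated by its vertices and $m-1$ of the vectors $e_1,\dots,e_m$. This assignment commutes with star subdivision at a point of $J\smallsetminus\{f\}$. A triangle with vertices in $J$ that contains no other point of $J$ gives a basis of $N_0$, so its cones are unimodular.

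If $f\in J$, subdivide at all other points of $J$ and finally at $f$. Every cone is then of the unimodular kind just described.

Suppose that $f\notin J$, and let $\Pi'$ be the convex hull of $J$. Let $a_0$ and $a_s$ be the points of $J$ nearest to $f$ on the two sides of $\Pi$ through $f$. Let $a_0,a_1,\dots,a_s$ be the points of $J$, in order, on the part of the boundary of $\Pi'$ that faces $f$. Subdivide at $a_0,a_s,a_1,\dots,a_{s-1}$ in this order, omitting any that are already vertices, and then at the remaining points of $J$. By convexity, the triangles containing $f$ are the triangles $(f,a_{k-1},a_k)$. It remains to prove that $F,a_{k-1},a_k$ is a basis of $N_0$.

Let $\lambda$ be the primitive linear form on $N_0$ that vanishes at $a_{k-1}$ and $a_k$ and is positive at $F$. Then $\lambda\leq0$ on $J$. The vectors $a_{k-1},a_k$ are adjacent lattice points of age one, so they form a basis of $\ker\lambda$. If $h=\lambda(F)\geq2$, there is a point
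\[
v=F/h+\gamma a_{k-1}+\gamma'a_k\in N_0\qquad\text{with }0\leq\gamma,\gamma'<1.
\]
Since a crepant resolution exists, $v$ is a sum of junior points. The vectors $e_1,\dots,e_m$ occur in this sum with a common multiplicity, because $v\in N_0$. The multiplicity is positive, because $\lambda(v)=1$. So $v-F$ is a lattice point in the orthant whose age is less than $m/2+2-m\leq1$. This forces $v=F$, which contradicts $\lambda(v)=1$. Hence $h=1$, as required.
\end{proof}

\end{document}
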